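\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\OK}{{\mathcal O}_K}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Hl}{H^1_{\rm loc}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\DIM}{\smallskip\noindent{\bf Proof.}\quad}
\newcommand{\CVD}{\hfill$\square$\par\medskip}

\title{The optimal exponent for local-global divisibility\\ by $p^n$ in elliptic curves}
\author{Claude}
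\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p\geq5$ be a prime and let $k$ be a number field. Let $p^a$ be the largest power of $p$ that divides all the ramification indices of $k$ above $p$. Put $c=a+1$ if $k$ contains $\Q(\zeta_p+\zeta_p^{-1})$, and $c=a$ otherwise. We prove that, on every elliptic curve over $k$, a rational point which is divisible by $p^{n+c}$ in almost all completions is divisible by $p^n$ over $k$. No hypothesis is made on the field or on the torsion of the curve. Counterexamples show that, for every $p$ and $a$ and in both cases, $c$ cannot be lowered.
\end{abstract}

\section{Introduction}

Let $\E$ be an elliptic curve over a number field $k$ of degree $d$, and let $q$ be a positive integer. Call a point of $\E(k)$ \emph{locally divisible by $q$} if it lies in $q\E(k_v)$ for almost all places $v$. Dvornicich and Zannier \cite{DZ1} raised the following question.

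\medskip\noindent{\sc Problem}: \emph{Does every point which is locally divisible by $q$ lie in $q\E(k)$?}

\medskip\noindent One may suppose that $q=p^n$ is a prime power. The obstruction then lies in a group $\Hl(G_n,\E[p^n])$, where $G_n=\Gal(k(\E[p^n])/k)$. This group vanishes for $n=1$ \cite{DZ1}. For higher powers of $2$ and $3$ the answer can be negative already over $\Q$ (see \cite{DZ2}, \cite{Cre}).

Suppose that $p\geq5$. Paladino, Ranieri and Viada \cite{PRV1} gave a positive answer for $q=p^2$, provided that $k$ does not contain the degree $p$ subfield of $\Q(\zeta_{p^2})$ and that $\E(k)$ has no point of order $p$. In \cite{PRV2} they treated all $n$, assuming instead of the first condition that $k$ does not contain $\Q(\zeta_p)^+=\Q(\zeta_p+\zeta_p^{-1})$. By the uniform bounds on torsion, this settles all $p>(1+3^{d/2})^2$ (see also \cite{CS}). Over $\Q$ every $p\geq5$ is settled in \cite{PRV3}. Ranieri \cite{Ran} and Alessandr\`i and Paladino \cite{AP} studied the Galois groups that a counterexample can have. Creutz and Lu \cite{CL} proved that for $p\geq17$ and $p>2d+1$ at most finitely many curves over fields of degree $d$ have a nontrivial obstruction group, and they expect that for most or all such $p$ there are none.

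These results concern the vanishing of the obstruction, and do not say how large it can be when it does not vanish. For a fixed curve its exponent is bounded independently of $n$, because the Galois image contains homotheties. Over $\Q$, Lombardo and Tronto \cite{LT} bounded the exponent of the whole of $H^1(G_n,\E[p^n])$ independently of the curve. In this paper we find the optimal bound for the obstruction, uniformly over all curves and all number fields.

Let $p^{a(k)}$ be the largest power of $p$ dividing all the ramification indices of $k/\Q$ above $p$, and set
\[
c(k)=\begin{cases}a(k)+1&\text{if }\Q(\zeta_p)^+\subseteq k,\\ a(k)&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{main}
Let $p\geq5$ be a prime, let $\E$ be an elliptic curve over a number field $k$, and put $c=c(k)$. The following hold for every $n\geq1$.
\begin{itemize}
\item[(i)] The group $\Hl(G_n,\E[p^n])$ is isomorphic to a subgroup of $(\Z/p^c\Z)^2$. It is cyclic if $k$ does not contain $\Q(\zeta_p)^+$.
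\item[(ii)] Every point of $\E(k)$ which is locally divisible by $p^{n+c}$ lies in $p^n\E(k)$.
\item[(iii)] If $k$ does not contain the degree $p$ subfield of $\Q(\zeta_{p^2})$ and $\E(k)$ has no point of order $p$, then every point which is locally divisible by $p^n$ lies in $p^n\E(k)$.
\end{itemize}
\end{thm}

The main content is in (i) and (ii). Part (iii) extends the theorem of \cite{PRV1} to all $n$ under its original hypotheses. To express the bound through the degree alone, let $\ord$ be the $p$-adic valuation and set
\[
c_p(d)=\begin{cases}\ord(d)+1&\text{if }p-1\text{ divides }2d,\\ \ord(d)&\text{otherwise.}\end{cases}
\]
Since $d$ is the sum of the local degrees above $p$, we have $c(k)\leq c_p(d)$. Our second result shows that this is the true exponent.

\begin{thm}\label{sharp}
Let $p\geq5$ be a prime and let $c\geq1$. For every sufficiently large $d$ with $c_p(d)=c$ there are a number field $k$ of degree $d$, an elliptic curve $\E$ over $k$, an integer $n$ and a point of $\E(k)$ which is locally divisible by $p^{n+c-1}$ but does not lie in $p^n\E(k)$.
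\end{thm}

By Theorem \ref{main} these fields have $c(k)=c$, so both cases in the definition of $c(k)$ are sharp. We do not determine the least degree in which such an example exists, and we do not treat the primes $2$ and $3$.

\begin{cor}\label{cor}
Let $\E$ be an elliptic curve over a number field $k$ of degree $d$.
\begin{itemize}
\item[(i)] Let $q$ be prime to $6$ and let $w=\prod_{p\mid q}p^{c_p(d)}$. Every point which is locally divisible by $wq$ lies in $q\E(k)$.
\item[(ii)] If $p>2d+1$, then $\Hl(G_n,\E[p^n])=0$ for all $n$.
\item[(iii)] If $p\geq5$ and $x$ lies in the Tate--Shafarevich group of $\E$, then $p^{c(k)}x$ is divisible by every power of $p$ in $H^1(k,\E)$.
\end{itemize}
\end{cor}

\DIM Parts (i) and (ii) follow from Theorem \ref{main} and $c(k)\leq c_p(d)$. The everywhere locally trivial classes of $H^1(k,\E[p^n])$ form a subgroup of $\Hl(G_n,\E[p^n])$. By Poitou--Tate duality, $p^{c(k)}$ therefore kills the everywhere locally trivial classes of $H^2(k,\E[p^n])$. The obstruction to dividing $x$ by $p^n$ is such a class. \CVD

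The proof of (i) and (ii) in Theorem \ref{main} uses no bound on torsion points. We study the determinant as a quadratic form on the Lie lattice of the $p$-adic Galois image. In Section \ref{sec2} a ramification estimate at one place above $p$ shows that this form has a zero, integral over $\Z_p$, of trace $p^{a(k)+1}$. In Section \ref{sec3} we show that the trace of such a zero kills the obstruction. The counterexamples are constructed in Section \ref{sec4}.

\section{Preliminary results}\label{sec2}

From now on $p\geq5$. We extend $\ord$ to $\overline\Q_p$, write $\overline\Z_p$ for its valuation ring, and write $\chi$ for the $p$-adic cyclotomic character. Let $T$ be the Tate module of $\E$ and $V=T\otimes\Q_p$, so that $\E[p^\infty]=V/T$. Let $G_\infty\subseteq\GL(T)$ be the image of the Galois representation $\rho$. Recall that $\det\rho=\chi$.

\medskip\noindent{\bf Definition} (Dvornicich, Zannier \cite{DZ1}). \emph{Let $G$ be a profinite group and $M$ a discrete $G$-module. A continuous cocycle $Z\colon G\to M$ satisfies the local conditions if $Z(g)\in(g-1)M$ for all $g\in G$. The classes of these cocycles form the group $\Hl(G,M)$.}

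\medskip We use two standard facts. For $p$-primary modules, restriction to an open subgroup of index prime to $p$ is injective on $\Hl$. Moreover $H^1(G,V/T)=0$ if $G$ contains a scalar which is not $1$ modulo $p$.

\begin{lem}\label{infinite}
The natural map $\Hl(G_n,\E[p^n])\to\Hl(G_\infty,V/T)$ is injective. If $p^c$ kills the second group, then every point which is locally divisible by $p^{n+c}$ lies in $p^n\E(k)$.
\end{lem}

\DIM By Chebotarev's theorem, $\Hl(G_n,\E[p^n])$ is the group of classes in $H^1(k,\E[p^n])$ that vanish at almost all places (see the proof of \cite[Lemma 2.2]{CL}). A class that vanishes in $H^1(k,V/T)$ is the Kummer class of a rational torsion point. Gillibert and Ranieri \cite[Theorem 2]{GR} proved that, for odd $p$, a torsion point which is locally divisible by $p^n$ lies in $p^n\E(k)$. This gives the injectivity.

If $P$ is locally divisible by $p^{n+c}$, its Kummer class of level $p^{n+c}$ has an image $x\in\Hl(G_\infty,V/T)$. Its Kummer class of level $p^n$ has image $p^cx=0$, and so is trivial. \CVD

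We linearize the problem by means of a theorem of Gonz\'alez-S\'anchez and Klopsch \cite[Theorems A and B]{GK}: Lazard's correspondence attaches a $\Z_p$-Lie lattice to every torsion-free $p$-adic analytic pro-$p$ group of dimension less than $p$, and it matches closed subgroups with Lie sublattices.

\begin{lem}\label{lie}
Let $G\subseteq\GL(V)$ be a compact pro-$p$ group and let $\g=\log G$.
\begin{itemize}
\item[(i)] The set $\g$ is a $\Z_p$-Lie lattice, and its Lie sublattices are the logarithms of the closed subgroups of $G$.
\item[(ii)] Every $X\in\g$ has trace and determinant in $p\Z_p$. We have $\Z_p[X]=\Z_p[e^X]$ and $e^X-1=U_XX$, with $U_X$ a unit of this ring congruent to $1$ modulo $(p,X)$.
\item[(iii)] If $\varphi\colon G\to\F_p$ is a continuous homomorphism, then $X\mapsto\varphi(e^X)$ is linear.
\end{itemize}
\end{lem}

\DIM The group $G$ stabilizes a lattice and is unipotent modulo $p$. So $(g-1)^2\in p\Z_p[g]$ for $g\in G$. Since $1/2>1/(p-1)$, the series for $\log$ and $\exp$ converge and give (ii), with $U_X=\sum_{i\geq0}X^i/(i+1)!$. In particular $G$ is torsion-free. Its dimension is at most $4$, so (i) follows from the quoted theorem.

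For (iii), let $X^0$ denote the traceless part of $X$. For $2\times2$ matrices,
\[
[X,[Y,W]]=2\tr(X^0Y^0)W^0-2\tr(X^0W^0)Y^0,
\]
and on $\g$ these traces lie in $p\Z_p$ by (ii). Hence the lower central series satisfies $\gamma_{i+2}(\g)\subseteq p\gamma_i(\g)$ for $i\geq2$. The term of degree $i$ in the Campbell--Hausdorff series has denominators of valuation at most $(i-1)/(p-1)$ \cite[II, \S8]{Bou}, so it lies in $[\g,\g]$ for $i\geq2$. Thus every linear form $\g/[\g,\g]\to\F_p$ defines a homomorphism on $G$. If $\varphi\neq0$, then $\log\ker\varphi$ is a proper subalgebra containing $p\g$. As $\g/p\g$ is nilpotent, some nonzero form of the above kind kills this subalgebra. Then $\varphi$ is a multiple of that form. \CVD

Let $G$ be such a group and let $T$ be any lattice stable under it. For a line $\ell\subset V$, write $\overline\ell$ for its image in $V/T$. If a basis of $T$ spans the lines $\ell$ and $\ell'$, then $\overline\ell\cap\overline{\ell'}=0$. A cocycle $Z\colon G\to V/T$ satisfying the local conditions has
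\begin{equation}\label{local}
Z(e^X)\in\overline\ell\qquad\text{whenever }X\in\g\text{ and }XV\subseteq\ell .
\end{equation}
If $Z$ is not identically zero, its values generate a finite $G$-module $M\neq0$. Since $G$ is pro-$p$, there is a submodule $T'/T$ of index $p$ in $M$. By Lemma \ref{lie}(iii),
\begin{equation}\label{top}
Z(e^X)=\varphi(X)P\quad\text{in }V/T',
\end{equation}
where $P$ is a fixed point of order $p$ and $\varphi\colon\g\to\F_p$ is a nonzero linear form. Condition (\ref{local}) still holds in $V/T'$.

The determinant is a quadratic form on $\End(V)$, with bilinear form
\[
\langle X,Y\rangle=\det(X+Y)-\det X-\det Y=\tr X\tr Y-\tr(XY).
\]
We call $\g$ \emph{hyperbolic} if it contains elements $A,Y$ with $\det A=0$ and
\[
\ord\langle A,Y\rangle=\min_{X\in\g}\ord\det X<\infty .
\]

\begin{lem}\label{hyp}
If $\g$ is hyperbolic, then $\Hl(G,V/T)=0$ for every $G$-stable lattice $T$.
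\end{lem}

\DIM We first prove a linear statement, valid for any lattice $T$. Let $\Lambda\colon\g\to V/T$ be linear, with $\Lambda(X)\in\overline\ell$ whenever $XV\subseteq\ell$. We claim that $\Lambda(X)=Xw$ for some $w\in V$.

The element $B=Y-(\det Y/\langle A,Y\rangle)A$ of $\g$ is singular and $\langle A,B\rangle=\langle A,Y\rangle$. So $\g=\Z_pA\oplus\Z_pB\oplus\mathfrak a$, with $\mathfrak a$ orthogonal to $A$ and $B$. Write $A=e\otimes\alpha$ and $B=f\otimes\beta$, with $e,f$ primitive vectors of $T$ and $\alpha,\beta$ linear forms on $V$. Both pairs are independent, since $\det(A+B)\neq0$. Every $C\in\mathfrak a$ has the form
\[
C=y\,e\otimes\beta+z\,f\otimes\alpha ,
\]
and $\det C=-yz\langle A,B\rangle$ shows that $yz\in\Z_p$. Some element of $\mathfrak a$ minimizes both $\ord y$ and $\ord z$. By symmetry we may therefore assume that $y\in\Z_p$ for all $C\in\mathfrak a$. Subtracting a map $X\mapsto Xw$, we also arrange that $\Lambda(A)=\Lambda(B)=0$.

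There is a unit $x$ such that the two lines $\Q_p(e\pm xf)$ are spanned by a basis of $T$. Indeed, if $e,f$ is a basis, take $x=1$. Otherwise choose $x$ with $e+xf=p^re'$, where $e,e'$ is a basis, and note that $e-xf=2e-p^re'$. Now suppose that $z\in\Z_p$. The two elements $C\pm(zx^{-1}A+xyB)$ of $\g$ have images in these two lines. Hence
\begin{equation}\label{zint}
\Lambda(C)=0\quad\text{if }z\in\Z_p .
\end{equation}
If this does not cover $\mathfrak a$, take $C$ with $\ord z<0$ minimal. The element $C+yzA+B$ has image $\Q_p(ye+f)$, so $\Lambda(C)=t(ye+f)$ with $t\in\Q_p$. The vector $ye+f$ is primitive, as $y\in p\Z_p$, and $z^{-1}\Lambda(C)=0$ by (\ref{zint}). Thus $t\in z\Z_p$ and $\Lambda(C)=tf$. Subtract $X\mapsto Xw$, where $\alpha(w)=t/z$ and $\beta(w)=0$. The new map vanishes on $A$, $B$, $C$ and on the elements in (\ref{zint}). These generate $\g$, so the claim is proved.

Now represent a class of $\Hl(G,V/T)$ by a cocycle $Z$ for which the module $M$ has least order. Suppose that $M\neq0$. The claim, applied to (\ref{top}), gives $w$ with $Xw=\varphi(X)P$ in $V/T'$. As $U_X$ fixes $P$, we get $Z(g)=(g-1)w$ in $V/T'$. So the class has a representative with values in $T'/T$, against the minimality of $M$. \CVD

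We turn to the arithmetic at $p$. Write $\mathcal D(F'/F)$ for the valuation $\ord$ of the different of an extension of $p$-adic fields. The next lemma is an explicit form of Tate's estimates in the cyclotomic tower \cite[\S3]{Tat}.

\begin{lem}\label{diff}
Let $F/\Q_p$ be finite with ramification index $e$, and put $a=\ord e$ and $F_i=F(\zeta_{p^i})$. Then $\mathcal D(F_{a+2}/F_{a+1})>1/2$.
\end{lem}

\DIM Let $\Gamma^u$ be the ramification groups of $\Gal(\overline\Q_p/\Q_p)$ in the upper numbering, equal to inertia for $-1<u\leq0$. For $L/\Q_p$ finite, with absolute Galois group $\Gamma_L$, put $n_L(u)=[\Gamma^u:\Gamma^u\cap\Gamma_L]$. The conductor-discriminant formula gives
\begin{equation}\label{integral}
\mathcal D(L/\Q_p)=\int_{-1}^\infty\Big(1-\frac1{n_L(u)}\Big)du .
\end{equation}
We also use the bound $\mathcal D(F/F')\leq(e'-1)/e+\ord e'$, where $e'$ is the ramification index of $F$ over a subfield $F'$ \cite[III, \S6]{Ser3}.

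We first show that $n_F(u)=1$ for $u>u_1:=a+1/(p-1)$. This is clear if $a=0$. Otherwise let $u_0>0$ be the largest $u$ with $n_F(u)>1$, and put $S=\int_0^{u_0}du/n_F(u)$. Let $F'$ be the subfield of $F$ fixed by $\Gamma^{u_0}$. Then $F/F'$ is totally ramified of degree $p^b>1$, and $n_F(u)=p^bn_{F'}(u)$ for $u\leq u_0$. So
\[
(p^b-1)(1/e+S)=\mathcal D(F/F')\leq(p^b-1)/e+b ,
\]
and $S\leq b/(p^b-1)\leq1/(p-1)$. Also $1-1/e+u_0-S=\mathcal D(F/\Q_p)\leq1-1/e+a$. Hence $u_0\leq u_1$.

Let $C_i=\Q_p(\zeta_{p^i})$. The function $n_{C_{a+1}}$ equals $(p-1)p^a$ on $(-1,0]$ and $p^{a+1-j}$ on $(j-1,j]$ for $1\leq j\leq a+1$. It agrees with $n_{F_{a+1}}$ for $u>u_1$. By (\ref{integral}),
\[
\mathcal D(F_{a+1}/C_{a+1})<\int_{-1}^{u_1}\frac{du}{n_{C_{a+1}}(u)}=\frac2{p-1}\leq\frac12 .
\]
Since $\mathcal D(C_{a+2}/C_{a+1})=1$, transitivity of the different gives the result. \CVD

By a theorem of Sen \cite{Sen}, the Lie algebra of the local Galois image contains, after extending scalars to $\mathbb C_p$, an operator with eigenvalues $0$ and $1$. We need an integral statement with the exact denominator, and we prove it directly. The last step bounds a different by differentials, an idea due to Fontaine \cite{Fon}.

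\begin{pro}\label{theta}
Let $\E$ be an elliptic curve over a finite extension $F$ of $\Q_p$ with ramification index $e$, and let $m=\ord e+1$. Suppose that $\rho(\Gamma_F)$ lies in a compact pro-$p$ group $G\subseteq\GL(V)$. Then there is an element
\begin{equation}\label{Theta}
\Theta\in\g\otimes\overline\Z_p\qquad\text{with}\qquad\det\Theta=0,\quad\tr\Theta=p^m .
\end{equation}
\end{pro}

\DIM After an extension of degree prime to $p$, the curve has good or split multiplicative reduction. By Lemma \ref{diff} we have $F_{m+1}\neq F_m$, so $\chi(\Gamma_{F_m})=1+p^m\Z_p$. Choose $X_0\in\log\rho(\Gamma_{F_m})$ of trace $p^m$. Let $\mathfrak n$ be the set of traceless elements of $\g$.

Assume that $\Theta$ does not exist. Then $X_0$ is invertible. So the reduction is good, because on a Tate curve every Galois element has the eigenvalue $1$. For $Y\in\mathfrak n$ the polynomial $\det(1+tYX_0^{-1})$ has no root in $\overline\Z_p$. Hence $YX_0^{-1}$ has trace and determinant in $p\Z_p$. Since $\tr(X_0\cdot YX_0^{-1})=0$, the same is true of every element of
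\[
\mathfrak l=\Z_pX_0+\mathfrak nX_0^{-1}.
\]
Take an orthogonal basis $A_i$ of the lattice of traceless parts of $\mathfrak l$. The $A_i$ anticommute and have squares in $p\Z_p$. So they generate a finite $\Z_p$-algebra, which stabilizes a lattice $T_0$, and they generate a nilpotent algebra on $T_0/pT_0$. We obtain a chain of lattices $T_0\supset T_1\supset T_2=pT_0$, with steps of index $p$, such that $\mathfrak lT_j\subseteq T_{j+1}$ for $j=0,1$.

For $\sigma\in\Gamma_{F_m}$ write $\log\rho(\sigma)=sX_0+Y$, with $s=p^{-m}\log\chi(\sigma)\in\Z_p$ and $Y\in\mathfrak n$. As $Y=(YX_0^{-1})X_0$, this element maps $T_j$ into $T_{j+1}$. So the $T_j$ are the Tate modules of curves $\E_j$ over $F_m$ with good reduction. They are linked by $p$-isogenies $\phi_j\colon\E_{j+1}\to\E_j$ whose composition is multiplication by $p$, up to an isomorphism. If $\phi_j$ acts on minimal differentials by the factor $\lambda_j$, then $\ord\lambda_0+\ord\lambda_1=1$. Fix $j$ with $\ord\lambda_j\leq1/2$.

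For $u\in T_j\setminus T_{j+1}$ we have
\[
(\rho(\sigma)-1)X_0^{-1}u\equiv su\pmod{T_{j+1}} .
\]
So the point $Q=X_0^{-1}u$ of $\E_{j+1}[p^\infty]=V/T_{j+1}$ generates $F_{m+1}$ over $F_m$, while $\phi_j(Q)$ is rational over $F_m$.

If $\lambda_j$ is a unit, then $\phi_j$ is \'etale on the smooth models and $F_{m+1}/F_m$ is unramified. Otherwise the reduction of $\phi_j$ is purely inseparable, so the reduction of $Q$ is rational. Translating by a rational point, we may assume that $Q$ lies in the formal group, with parameter $t$. The series $\phi_j(x)-\phi_j(t)$ has Weierstrass degree $p$, so it is a unit times the minimal polynomial of $t$ over $F_m$. Its derivative is $\lambda_j$ times a unit, so the different divides $\lambda_j$. In both cases $\mathcal D(F_{m+1}/F_m)\leq1/2$, which contradicts Lemma \ref{diff}. \CVD

\section{Local-global divisibility by $p^n$}\label{sec3}

In this section we bound $\Hl$ in terms of $\Theta$ and then deduce Theorem \ref{main}. Until the final proof, $G\subseteq\GL(T)$ is a compact pro-$p$ group such that $\g$ has rank at least $2$, the determinant is nondegenerate on $\g\otimes\Q_p$, and (\ref{Theta}) holds for an integer $m\geq1$.

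Choose an orthogonal basis $X_1,X_2,\dots$ of $\g$. Put $q_i=\det X_i$, $t_i=\tr X_i$ and $g_i=e^{X_i}$, and order the basis so that $\ord q_1\leq\ord q_2\leq\cdots$. Set
\[
I=X_2X_1^{-1},\qquad\iota=\tfrac12\ord(q_2/q_1).
\]
Then $\tr I=0$ and $I^2=-q_2/q_1$. Write $\Theta=\sum s_iX_i$. From $\sum s_i^2q_i=0$ we get $\ord s_1\geq\iota$, and therefore
\begin{equation}\label{mbound}
m\geq\min\big(\iota+\ord t_1,\ \min_{i\geq2}\ord t_i\big).
\end{equation}
Consider the sublattice
\[
\g'=\{X\in\g:\det X\in q_2\Z_p\}=p^{\lceil\iota\rceil}\Z_pX_1\oplus\bigoplus_{i\geq2}\Z_pX_i .
\]
For $i\neq j$ the bracket $[X_i,X_j]$ is orthogonal to $X_i$ and $X_j$. Its determinant is half the Gram determinant of $1,X_i,X_j$, that is,
\[
\det[X_i,X_j]=4q_iq_j-q_it_j^2-q_jt_i^2 .
\]
So $[X_i,X_j]\in\g'$: by orthogonality if $i=1$, and by this formula if $i,j\geq2$. The formula with $i=1$ now gives $\ord t_j\geq\iota$ for $j\geq2$. By (\ref{mbound}) we conclude that $m\geq\lceil\iota\rceil$.

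\begin{pro}[The hyperbolic case]\label{case1}
If $\g'$ is hyperbolic, then $\Hl(G,V/T)$ embeds in $(\Z/p^m\Z)^2$.
\end{pro}

\DIM The Lie sublattice $\g'$ is stable under conjugation, so $G'=\exp\g'$ is a normal subgroup. The quotient $G/G'$ is generated by $g_1$ and has order dividing $p^{\lceil\iota\rceil}$. By Lemma \ref{hyp} and inflation-restriction, $\Hl(G,V/T)$ lies in $H^1(G/G',(V/T)^{G'})$. This group is killed by $p^m$. It is a subquotient of the finite group $(V/T)^{G'}$, because $G/G'$ is cyclic, and so it is generated by two elements. \CVD

For the remaining case we need some notation. Let $K\subset\End(V)$ be a quadratic field, with ring of integers $\OK$ and maximal ideal $\mathfrak m$. Identify $V$ with $K$, and let $\tau$ be the conjugation $x\mapsto\bar x$. Every endomorphism is uniquely $\kappa+j\tau$ with $\kappa,j\in K$. Its trace is $\kappa+\bar\kappa$ and its determinant is $\kappa\bar\kappa-j\bar j$. Put $\ord(\kappa+j\tau)=\min(\ord\kappa,\ord j)$. This does not depend on the identification, and $\ord(XY)\geq\ord X+\ord Y$. For $\theta\in K^*$,
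\begin{equation}\label{image}
(\kappa+j\tau)V\subseteq\Q_p\theta\qquad\text{if }\kappa=\bar j\theta/\bar\theta,
\end{equation}
because then $\kappa x+j\bar x=\theta\,(\bar jx/\bar\theta+j\bar x/\theta)$.

\begin{pro}[The non-hyperbolic case]\label{case2}
If $\g'$ is not hyperbolic, then again $\Hl(G,V/T)$ embeds in $(\Z/p^m\Z)^2$.
\end{pro}

\DIM If $-q_2/q_1=s^2$ with $s\in\Z_p$, the elements $sX_1+X_2$ and $X_2$ make $\g'$ hyperbolic. So $K=\Q_p(I)$ is a field. It is ramified exactly when $\iota\notin\Z$, and
\begin{equation}\label{order}
I\OK\subseteq p^{\lfloor\iota\rfloor}\OK\subseteq\Z_p+\Z_pI .
\end{equation}
For $i\geq3$, orthogonality gives $X_i=j_i\tau X_1$ with $\ord j_i\geq\iota$. Write $X_1=\alpha+\beta\tau$ and $\nu=\ord X_1$. Then $\ord X_i\geq\iota+\nu$ for $i\geq2$, so (\ref{mbound}) gives
\begin{equation}\label{mbound2}
m\geq\iota+\nu .
\end{equation}
Moreover $[X_1,X_2]=-2\beta I\tau X_1$. This element lies in $\g'$, so $\ord\beta\geq0$. If $\beta$ were a unit then, with $j=-2\beta I$, the elements $(\bar j+j\tau)X_1$ and $j\tau X_1$ would make $\g'$ hyperbolic. So $\ord\beta>0$. Since $\alpha\bar\alpha-\beta\bar\beta\in p\Z_p$, also $\ord\alpha>0$. Thus $\nu\geq1/2$.

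\smallskip\noindent\emph{Step 1. A cocycle $Z$ that satisfies the local conditions and vanishes at $g_1$ and $g_2$ is zero.}

Otherwise take $\varphi$ and $P$ as in (\ref{top}), and choose $\theta$ such that the image of $\Q_p\theta$ in $V/T'$ does not contain $P$. For $i\geq3$ put $\kappa=\bar j_i\theta/\bar\theta$. By (\ref{order}) we have $\kappa X_1\in\Z_pX_1+\Z_pX_2$, where $\varphi$ vanishes. By (\ref{local}) and (\ref{image}) we have $\varphi(\kappa X_1+X_i)=0$. Hence $\varphi=0$, a contradiction.

\smallskip\noindent\emph{Step 2. The group $\Hl(G,V/T)$ embeds in $V/(T+IT)$.}

Represent a class by a cocycle with $Z(g_1)=0$, and write $Z(g_2)=U_{X_2}\xi$ with $\xi\in V$. We may still add the coboundary of any $w\in X_1^{-1}T$, which changes $\xi$ by $IX_1w$. So $\xi$ is well defined modulo $T+IT$, and by Step 1 it determines the class.

It remains to prove that $p^m\xi\in T+IT$. Assume $\xi\neq0$ and choose the identification $V=K$ so that $\ord\xi=-\nu$. Then $p^m\xi\in I\OK$ by (\ref{mbound2}). If $T\not\subseteq p\OK$, then $T$ has an element of valuation at most $\iota-\lfloor\iota\rfloor$, and (\ref{order}) gives
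\[
I\OK\subseteq p^{\lfloor\iota\rfloor}\OK T\subseteq T+IT .
\]
So the next step finishes the proof.

\smallskip\noindent\emph{Step 3. The lattice $T$ is not contained in $p\OK$.}

Suppose that it is. Since $\nu>0$, all fractional ideals are stable under $G$, and we view $Z$ as a cocycle with values in $K/p\OK$. On the closed subgroup
\[
G^\flat=\{g\in G:\ \ord(g-1)\geq1,\ Z(g)\in\OK/p\OK\}
\]
it is a homomorphism. So $X\mapsto Z(e^X)$ is linear on $\g^\flat=\log G^\flat$, by Lemma \ref{lie}(iii). The lattice $\g^\flat$ contains the following elements.
\begin{itemize}
\item The element $sX_1$ for $s\in p\Z_p$, with value $0$.
\item The element $tX_2$ for $t\in\Z_p$ with $\ord t\geq\nu$. Its value is $(e^{tX_2}-1)X_2^{-1}\xi=tU_{tX_2}\xi$, which is $t\xi$ modulo $p\OK$ because $p\mid t$.
\item The element $Y=\log h$, where $h=g_1g_2g_1^{-1}g_2^{-1}$. Indeed $\ord(h-1)\geq2\nu\geq1$, and the cocycle relation gives $Z(h)=(g_1-h)Z(g_2)\equiv X_1\xi\pmod{\mathfrak m}$.
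\end{itemize}
We have $h-1=(g_1g_2-g_2g_1)g_1^{-1}g_2^{-1}$. By Lemma \ref{lie}(ii), $Y$ is therefore a $\Z_p$-linear combination of monomials involving both $X_1$ and $X_2$, whose quadratic part has the coefficients of $[X_1,X_2]$ modulo $p$. Such a monomial $W$ of degree $r$ has $\ord(WX_1^{-1})\geq\iota+(r-1)\nu$. Hence
\[
Y=(\kappa_0+j\tau)X_1,\qquad\ord\kappa_0>\iota+\nu,\qquad\ord(j+2\beta I)>\iota+\nu .
\]
Given $\theta\in K^*$, put $\kappa=\bar j\theta/\bar\theta$ and write $\kappa-\kappa_0=s+tI$ with $s,t\in\Q_p$. Then $\ord s\geq\iota+\nu$ and $\ord t\geq\nu$. So $Y+sX_1+tX_2=(\kappa+j\tau)X_1$ lies in $\g^\flat$, and (\ref{local}) gives
\[
Z(h)+t\xi\in\Q_p\theta+p\OK .
\]
Let $u=\xi/(2I)$. Then $t\xi=(\kappa-\bar\kappa-\kappa_0+\bar\kappa_0)u$, and $\kappa u+j\bar u\in\Q_p\theta$ by (\ref{image}). Put $y=Z(h)-j\bar u-(\kappa_0-\bar\kappa_0)u$ and $w=ju$. These elements of $\OK/p\OK$ do not depend on $\theta$, and
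\begin{equation}\label{key}
y-w\,\bar\theta/\theta\in\Q_p\theta+p\OK\qquad\text{for all }\theta\in K^* .
\end{equation}
Modulo $\mathfrak m$ we have $y\equiv\alpha\xi$ and $w\equiv-\beta\xi$. So at least one of $y,w$ is a unit.

Suppose that $K$ is unramified. For a unit $\theta$, put $\zeta=\bar\theta/\theta$. By (\ref{key}), $(y-w\zeta)/\theta$ equals its conjugate modulo $p$. This means that
\[
w\zeta^3-y\zeta^2+\bar y\zeta-\bar w=0\quad\text{in }\F_{p^2}.
\]
As $\zeta$ takes $p+1>3$ values, we get $y=w=0$, a contradiction.

Suppose that $K$ is ramified. Take a uniformizer $\pi=-\bar\pi$, and write $y=y_0+y_1\pi$ and $w=w_0+w_1\pi$ with coefficients in $\F_p$. For $\theta=\pi$, condition (\ref{key}) gives $y_0+w_0=0$. For $\theta=1+x\pi$ with $x\in\Z_p$, it gives $y_1-w_1+2xw_0=x(y_0-w_0)$. Hence $y_0=3w_0$, and so $y_0=w_0=0$. This is again a contradiction. \CVD

A suitable element of order prime to $p$ lowers the bound by one. The normalization of cocycles in the next proof, and the use of a product of three triangular matrices, come from \cite{PRV3} and \cite{AP}.

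\begin{pro}[The case of a determinant other than $\pm1$]\label{case3}
Let $\delta\in\GL(T)$ normalize $G$ and have finite order prime to $p$. If $\det\delta\neq\pm1$, then $\Hl(G\langle\delta\rangle,V/T)$ is cyclic of order dividing $p^{m-1}$.
\end{pro}

\DIM We may assume that no power of $\delta$ is a scalar other than $1$. The eigenvalues $\delta_1,\delta_2$ then lie in $\Z_p$, since otherwise $\delta^{p+1}=\det\delta$. Also $\delta_1\neq\pm\delta_2$, since otherwise $\delta^2=1$. Take a basis $e_1,e_2$ of $T$ made of eigenvectors. The numbers $1$, $\delta_1/\delta_2$, $\delta_2/\delta_1$ are distinct modulo $p$, so $\g$ is the direct sum of its diagonal part $\mathfrak d$ and its two off-diagonal parts. Thus $G$ is topologically generated by $\exp\mathfrak d$ and two matrices
\[
u=\begin{pmatrix}1&\beta\\0&1\end{pmatrix},\qquad l=\begin{pmatrix}1&0\\ \gamma&1\end{pmatrix}.
\]
Represent a class by a cocycle with $Z(\delta)=0$, so that $Z(\delta g\delta^{-1})=\delta Z(g)$. By (\ref{local}), $Z(u)=xe_1$ and $Z(l)=ye_2$ with $x,y\in\Q_p/\Z_p$. Conjugating by $\delta$ shows that $x=0$ unless $\delta_2=1$, that $y=0$ unless $\delta_1=1$, and that $\delta$ fixes $Z(\exp\mathfrak d)$. So $Z=0$ if neither eigenvalue is $1$.

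By symmetry assume $\delta_1=1$. Then $Z(\exp\mathfrak d)$ lies in $\overline{\Q_pe_1}$. By (\ref{local}), $Z$ vanishes on the diagonal matrices with first entry $1$. So on $\exp\mathfrak d$ it factors through the procyclic group of first entries, and by the local conditions it is the coboundary of a multiple of $e_1$. Subtracting this coboundary, we obtain a cocycle that vanishes on $\delta$, $u$ and $\exp\mathfrak d$, and is determined by $y$.

Write elements of $\mathfrak d$ as $D=\diag(D_1,D_2)$. Their entries lie in $p\Z_p$. Let $s\geq1$ be the least value of $\ord D_1$; it is finite, because $\mathfrak d\neq0$ by (\ref{Theta}) and the determinant is nondegenerate. The coboundaries of $p^{-s}\Z_pe_1$ show that the class is trivial if $y\in\gamma p^{-s}\Z_p$.

Call $D\in\mathfrak d$ \emph{admissible} if $D_1D_2\in\beta\gamma\Z_p$. For such a $D$ with $D_1\neq0$, write $e^D=\diag(d_1,d_2)$ and consider $g=l\,e^Du^t$. Then $Z(g)=ye_2$ and
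\[
\det(g-1)=(d_1-1)(d_2-1)-t\beta\gamma d_1 ,
\]
which vanishes for some $t\in\Z_p$. For this $t$ the image of $g-1$ is spanned by $(d_1-1)e_1+\gamma d_1e_2$. The local condition at $g$ gives $y\in\gamma D_1^{-1}\Z_p$ modulo $\Z_p$. It therefore suffices to find an admissible element with $\ord D_1\leq s+m-1$.

The diagonal entries $\theta_1,\theta_2$ of $\Theta$ have sum $p^m$ and product in $\beta\gamma\overline\Z_p$. Choose $D\in\mathfrak d$ of trace $p^m$, and let $\diag(b,-b)$ generate the traceless elements of $\mathfrak d$. Then $\theta_i\equiv D_i$ modulo $b\overline\Z_p$. If $b$ divides $D_1$ or $D_2$, we can modify $D$ so that $D_1D_2=0$. Otherwise $\ord D_i=\ord\theta_i$ for $i=1,2$. In both cases we have an admissible $D$ of trace $p^m$.

If $\ord D_1\leq m$, we are done. Otherwise $\ord D_2=m$. Take $D^*\in\mathfrak d$ with $\ord D_1^*=s$, and put
\[
D'=p^{m-1}D^*-(p^{m-1}D_2^*/D_2)\,D\in\mathfrak d .
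\]
It is admissible, as $D_2'=0$. The number $p^{m-1}D_1^*$ is a $\Z_p$-linear combination of $D_1$ and $D_1'$, so one of these has valuation at most $s+m-1$. \CVD

\noindent{\bf Proof of Theorem \ref{main}.} Let $G$ be a Sylow pro-$p$ subgroup of $G_\infty$, and put $m=a(k)+1$. The fixed field of $G$ has degree prime to $p$ over $k$. So it has a place above $p$ whose ramification index has valuation $a(k)$, and Proposition \ref{theta} gives (\ref{Theta}). By Serre's theorem \cite[IV, 2.2]{Ser1} and the theory of complex multiplication, $\g\otimes\Q_p$ is $\End(V)$ or a Cartan subalgebra. So the hypotheses of this section hold. By Propositions \ref{case1} and \ref{case2}, $\Hl(G_\infty,V/T)$ embeds in $(\Z/p^m\Z)^2$.

Suppose that $k$ does not contain $\Q(\zeta_p)^+$. Then some element of $G_\infty$ has determinant different from $\pm1$ modulo $p$. Let $\delta$ be its prime-to-$p$ part. If $G$ is normal, Proposition \ref{case3} shows that $\Hl(G_\infty,V/T)$ is cyclic of order dividing $p^{a(k)}$. If not, then $G_1$ contains $\SL_2(\F_p)$ by \cite[Proposition 15]{Ser2}, so $-1\in G_\infty$ and the cohomology vanishes. Parts (i) and (ii) now follow from Lemma \ref{infinite}.

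For (iii) we use \cite[Theorem 2]{Ran}: if local-global divisibility by $p^n$ fails and $\E(k)$ has no point of order $p$, then $p\equiv2\pmod3$ and $G_1$ is isomorphic to $\Z/3\Z$ or $S_3$. In this case $G$ acts trivially on $\E[p]$. Take $\delta\in G_\infty$ of order $3$. The field $K=\Q_p(\delta)$ is unramified, and we identify $T$ with $\OK$. Conjugation by $\delta$ fixes $K$ and multiplies $K\tau$ by $\delta^2$. So $\g=\g_0\oplus\g_1$, where $\g_0\subseteq p\OK$ and $\g_1$ is $0$ or $p^r\OK\tau$ with $r\geq1$. The hypothesis on $k$ gives $\tr\g=p\Z_p$, so some $\kappa\in\g_0$ has $\ord\kappa=1$.

Let $Z$ be a cocycle on $G\langle\delta\rangle$ that satisfies the local conditions, with $Z(\delta)=0$. We show that $Z=0$. Multiplying by a power of $p$, we may assume that its values lie in $\E[p]$. Then $X\mapsto Z(e^X)$ is linear and commutes with $\delta$. It vanishes on $\g_0$, since $\delta$ fixes no nonzero point. If $\g_1\neq0$, put $j=p^{r-1}\bar\kappa$. By (\ref{image}) the elements $\pm\bar j+j\tau$ of $\g$ have images $\Q_p$ and $\Q_p\sqrt{-3}$, which are spanned by a basis of $T$. So the map vanishes at $j\tau$, hence at $\delta^2j\tau$, hence on $\g_1$. Thus $\Hl(G_\infty,V/T)=0$, and Lemma \ref{infinite} shows that no failure occurs. \CVD

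\section{Counterexamples}\label{sec4}

Dvornicich and Zannier \cite{DZ3} showed that a nontrivial class in $\Hl$ gives a counterexample over a suitable extension. We need a version with control on the degree.

\begin{lem}\label{realize}
Let $H\subseteq\GL_2(\Z/p^N\Z)$ be a subgroup and let $Z\colon H\to(\Z/p^N\Z)^2$ be a cocycle which satisfies the local conditions and is not a coboundary modulo $p^n$, where $n\leq N$. Let $k_0$ be a number field. Suppose that, for some elliptic curve $\E_0$ over $k_0((t))$, the Galois group acts on a basis of $\E_0[p^N]$ through a subgroup of $H$ on which $Z$ vanishes. Then every sufficiently large multiple of $[k_0:\Q]$ is the degree of a number field over which some point of some elliptic curve is locally divisible by $p^N$ but not divisible by $p^n$.
\end{lem}

\DIM Let $S$ be the smooth threefold over $\Q$ of pairs $(\E,P)$, where $\E$ is an elliptic curve $y^2=x^3+Ax+B$ and $P$ is a point of $\E$. Let $S'$ classify in addition a basis of $\E[p^N]$ and a point $D$ with $p^ND=P$. The cover $S'\to S$ is \'etale and Galois, with group the affine group of $(\Z/p^N\Z)^2$. The geometric monodromy of $\E[p^N]$ is $\SL_2(\Z/p^N\Z)$, so $S'$ is geometrically irreducible over $\Q(\zeta_{p^N})$.

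Let $\widetilde H$ be the group of maps $x\mapsto gx+Z(g)$ with $g\in H$. Let $Y=S'/\widetilde H$, and let $k_1$ be its field of constants. The curve $\E_0$, with $P=D=0$, gives a point of $Y(k_0((t)))$. Hence a smooth projective compactification of $Y$ has a closed point $y_0$ whose degree $d_0$ over $\Q$ divides $[k_0:\Q]$.

Cut this compactification by two general hypersurfaces of large degree through $y_0$. By Bertini's theorems \cite[Th\'eor\`eme 6.3]{Jou} we obtain a smooth geometrically irreducible curve $C$ over $k_1$ which contains $y_0$, meets $Y$, and has irreducible preimage $C'$ in $S'$. For every large $r$, Riemann--Roch gives a function $f$ on $C$ with polar divisor $ry_0$. By Hilbert's irreducibility theorem for $k_1(C')/k_1(f)$, some fibre of $f$ is a closed point of $Y$ of degree $rd_0$ over $\Q$, whose decomposition group in $S'$ is the whole of $\widetilde H$.

Over the residue field of this point we get a pair $(\E,P)$ such that $G_N=H$ and the Kummer cocycle of $P$ is $Z$. Almost all decomposition groups are cyclic, so $P$ is locally divisible by $p^N$. Its Kummer class of level $p^n$ is that of $Z$ modulo $p^n$, which is not trivial. \CVD

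\noindent{\bf Proof of Theorem \ref{sharp}.} We apply Lemma \ref{realize} with $N=n+c-1$. Note that the Tate curve with parameter $t^{p^N}$ has $p^N$-torsion $\Z/p^N\Z\oplus\mu_{p^N}$.

\smallskip\noindent\emph{The case $p-1\nmid2d$.} Here $p^c$ divides $d$. Take $N=2c$ and $n=c+1$. Let $H$ be the group of matrices
\[
g=\begin{pmatrix}d_1&0\\z&d_2\end{pmatrix}\in\GL_2(\Z/p^{2c}\Z),\qquad p^c\mid z,\quad d_1=d_2^{(p-1)p^{c-1}},
\]
and put $Z(g)=(d_1-1,0)$. For $c=1$ this is a variant of an example in \cite{Ran}. Since $p^c$ divides both $z$ and $d_1-1$, the map $Z$ is a cocycle. If $d_2\equiv1\pmod{p^{c+1}}$, then $Z(g)=0$. Otherwise we can solve $(d_2-1)y=-z$, and $Z(g)=(g-1)(1,y)$. So the local conditions hold.

Suppose that $Z$ is the coboundary of $(x,y)$ modulo $p^{c+1}$. The element with $d_2=1+p$ and $z=0$ gives $x\equiv1\pmod p$. The element with $d_2=1$ and $z=p^c$ gives $x\equiv0\pmod p$, a contradiction.

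Let $k_0$ be the subfield of degree $p^c$ of $\Q(\zeta_{p^{c+1}})$. Over $k_0((t))$ the Galois group acts on the torsion of the Tate curve by $\diag(1,\chi)$, with $\chi^{p-1}\equiv1\pmod{p^{c+1}}$. These matrices lie in $H$, and $Z$ vanishes on them. So the lemma applies.

\smallskip\noindent\emph{The case $p-1\mid2d$.} Here $p^{c-1}(p-1)/2$ divides $d$. Take $N=3c$ and $n=2c+1$. Let $H_0$ be the set of matrices
\[
g=\begin{pmatrix}1+p^cs&p^cb\\p^cz&1+p^{2c}w\end{pmatrix}\in\GL_2(\Z/p^{3c}\Z),\qquad b\equiv z,\quad2w\equiv z^2\pmod{p^c}.
\]
Modulo $p^c$, a product $gg'$ has parameters $b+b'$, $z+z'$ and $w+w'+zb'$. So $H_0$ is a group and $Z(g)=(0,p^{2c}z)$ is a cocycle. If $p^c\mid z$, then $Z(g)=0$. Otherwise lift the parameters to $\Z_p$. Then $\det(g-1)=p^{2c}(p^csw-bz)$ is a unit times $p^{2c}z^2$. So $(g-1)^{-1}Z(g)$ is a unit times $(p^c/z)(-b,s)$, which is integral. Hence the local conditions hold on $H_0$.

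The matrix $\delta=\diag(1,-1)$ normalizes $H_0$, and $Z(\delta g\delta^{-1})=\delta Z(g)$. So $Z$ extends to $H=H_0\langle\delta\rangle$ with $Z(\delta)=0$. The local conditions persist, because $H_0$ has index $2$ in $H$.

Suppose that $Z$ is the coboundary of $(x,y)$ modulo $p^{2c+1}$. The element $\diag(1+p^c,1)$ gives $p^cx\equiv0$. The element with $s=0$, $b=z=1$ and $w=1/2$ gives $p^cy\equiv0$ and $p^cx+p^{2c}y/2\equiv p^{2c}$, a contradiction.

Let $k_0$ be the maximal real subfield of $\Q(\zeta_{p^c})$, which has degree $p^{c-1}(p-1)/2$. Let $\eta$ be the quadratic character of $\Q(\zeta_{p^c})/k_0$. On the twist of the Tate curve by $\eta$, the Galois group of $k_0((t))$ acts by $\diag(\eta\chi,\eta)$, with $\eta\chi\equiv1\pmod{p^c}$. These matrices lie in $H$, and $Z$ vanishes on them. So the lemma applies in this case too. \CVD

\end{document}
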